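\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dv}{\operatorname{div}}

\title{Asymptotic stability of ground states in 2D nonlinear Schr\"odinger equation down to the quadratic power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study small solutions of the two dimensional nonlinear Schr\"odinger equation with a potential that has one bound state. The nonlinearity may have either sign and may behave like $|u|^{p-1}u$ for any $p\ge2$. We prove that every solution with small data in a weighted Sobolev space splits into a part converging to a periodic ground state and a radiative part decaying at the free rate $1/t$. The radiation scatters when $p>2$, and scatters after a logarithmic phase correction in the long range case $p=2$. The earlier theorem of Kirr and Zarnescu requires $p>5/2$, under the same assumptions on the potential. For their unweighted class of data we lower $5/2$ to $1+\sqrt2$. The main proof combines a pseudoconformal operator adapted to the linearization at the ground state with a damping effect of the potential on the zero Fourier mode.
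\end{abstract}

\section{Introduction}

This paper concerns the asymptotic behavior of small solutions of
\begin{align}
i\partial_tu&=(-\Delta+V(x))u+g(u),\qquad t\in\R,\ x\in\R^2,\label{nls}\\
u(0,x)&=u_0(x).\label{ic}
\end{align}
Here $g\in C^1(\R)\cap C^2(\R\setminus\{0\})$ is real and odd,
\begin{equation}\label{gest}
g'(0)=0,\qquad |g''(s)|\le C(|s|^{\alpha_1}+|s|^{\alpha_2})\quad(s\ne0),\qquad 0\le\alpha_1\le\alpha_2<\infty,
\end{equation}
and for complex arguments
\begin{equation}\label{gsym}
g(z)=n(|z|)z,\qquad n(s)=g(s)/s,\quad n(0)=0.
\end{equation}
The model is $g(u)=\pm|u|^{p-1}u$ with $p=2+\alpha_1$.

A negative eigenvalue of $-\Delta+V$ gives rise to a family of small, localized, time periodic solutions, the ground states. The question whether this family attracts all small solutions goes back to Soffer and Weinstein \cite{SW}, see also \cite{PW,GNT}. It becomes harder as the power decreases. In two dimensions the cubic case was settled in \cite{KZ1}, and Mizumachi \cite{Mi} treated $p\ge3$ in the energy space. Kirr and Zarnescu \cite{KZ2} reached $\alpha_1>1/2$, that is $p>5/2$, for data small in $H^1\cap L^{q'}$ with a suitable $q'<2$. As far as we know this has remained the lowest range available in the presence of a ground state. Their decay rates lose a logarithm and, when $\alpha_1<1$, never reach $t^{-\alpha_1}$. The phase of the ground state is determined up to $o(t)$.

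More is known when there is no eigenvalue. Georgiev and Li \cite{GL} obtain decay and scattering for $p>2$, weighted data and nonnegative $C^1$ potentials. For $V=0$ the endpoint $p=2$ is covered by the modified scattering theorem of Hayashi and Naumkin \cite{HN}. This power is the threshold of the long range regime, in which scattering to a solitary wave plus a free wave fails \cite{MN}. In one dimension, Chen \cite{Ch} treated the corresponding threshold, the cubic equation, with a trapping potential, and virial methods give local convergence for low powers \cite{CM}.

Our main result, Theorem \ref{th:main}, proves asymptotic stability for all $\alpha_1\ge0$ under the hypotheses on $V$ used in \cite{KZ2}. It covers the whole short range regime and the long range endpoint. It also gives the free decay rate in every $L^q$, $2\le q\le\infty$, an asymptotic formula for the radiation, and convergence of the phase of the ground state. The data are assumed small in $H^2\cap L^2_2$, which is more than \cite{KZ2} asks. For a class of data containing that of \cite{KZ2}, the much simpler Theorem \ref{th:second} gives asymptotic stability when $\alpha_1>\sqrt2-1$.

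We use the decomposition of \cite{GNT,KZ2} and, as in \cite{KZ2}, linearize around the moving ground state. Following \cite{HN}, we couple a weighted energy estimate with a pointwise bound for the Fourier transform of the radiation. Two obstacles arise.

First, the operator $J^2=(x+2it\nabla)^2$ does not commute with the linearized flow. The potential can be built into $J^2$, as in \cite{CGV,GL}, but the linearization is only real linear, and its antilinear part leaves an error that is too large by a factor $t$. In one dimension Chen handles such terms by integrations by parts in time. We instead build into $J^2$ an operator $\bj$ which commutes with the linearization and differs from $i$ by a localized operator. Comparisons of this type go back to \cite{BP}. Trading space derivatives for a time derivative, after Kato \cite{Ka}, avoids any further smoothness of $g$ or $V$.

Second, in two dimensions the local decay of linear waves is only $t^{-1}\log^{-2}t$ \cite{Mu,EG}. We need it to remain integrable, so there is no room for the loss $t^{C\eps}$ that usually accompanies a long range nonlinearity. We show that the integral of the radiation, suitably normalized, obeys
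\[
\dot\gamma=i(\text{real})\,\gamma-\frac{\gamma}{t\log t}+\text{smaller terms}.
\]
The long range nonlinearity only rotates $\gamma$, while the potential damps it. An elliptic estimate turns this damping into the local decay $t^{-1}\log^{-2+\delta}t$.

Section \ref{se:prelim} describes the ground states. Section \ref{se:main} contains the theorems and the nonlinear analysis. The linear tools are proved in Section \ref{se:lin}, which does not depend on Section \ref{se:main}.

\bigskip
\noindent{\bf Notations:} $H=-\Delta+V$, and $P_c$ is its continuous spectral projection;

$\jx=(1+|x|^2)^{1/2}$, $\|f\|_q=\|f\|_{L^q}$, $\|f\|_{L^q_s}=\|\jx^sf\|_q$, and $\Sigma=H^2\cap L^2_2$;

$\langle f_1,f_2\rangle=\int\overline{f_1}f_2$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$;

$\cB$ is the space of bounded real linear operators from $L^2_{-4}$ to $L^2_4$;

$Dg_z$ is the real differential of $g:\C\to\C$ at $z$;

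$\ell=\log t$, $M=e^{i|x|^2/4t}$, and $J=x+2it\nabla=M(2it\nabla)\overline M$.

\section{Preliminaries. The manifold of ground states.}\label{se:prelim}

We make the following assumptions on the real potential $V$.

\medskip\noindent{\bf (H1)}
\begin{itemize}
\item[(i)] $|V(x)|\le C\jx^{-\rho}$ for some $\rho>3$;
\item[(ii)] zero is a regular point of the spectrum of $H$;
\item[(iii)] $H$ has a single negative eigenvalue $E_0$. Its normalized eigenfunction is denoted by $\psi_0>0$.
\end{itemize}
We shall need the definition behind (ii), see \cite[Definition 7]{Sc}. Let
\[
G_0f(x)=-\frac1{2\pi}\int\log|x-x'|\,f(x')\,dx',
\]
let $U=1$ where $V\ge0$ and $U=-1$ elsewhere, and let $\Pi$ be the orthogonal projection onto $\{|V|^{1/2}\}^\perp$. Then (ii) means that $\Pi(U+|V|^{1/2}G_0|V|^{1/2})\Pi$ is invertible on $\Pi L^2$. Under (H1), $P_c=1-\psi_0\langle\psi_0,\cdot\rangle$, and $\psi_0$ decays exponentially.

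Put $X^j=\{f:e^{\kappa\jx}f\in H^j\}$ with a small fixed $\kappa>0$. For $\Re z\le E_0/2$,
\begin{equation}\label{res}
\|(H-z)^{-1}P_c\|_{X^0\to X^2}\lesssim1,\qquad \|(H-z)^{-1}P_c\|_{L^2_{\pm4}\to L^2_{\pm4}}\lesssim|z|^{-1}.
\end{equation}
Indeed, conjugating the nonnegative operator $HP_c=H-E_0\psi_0\langle\psi_0,\cdot\rangle$ by $e^{\kappa\jx}$ or $\langle\kappa x\rangle^{\pm4}$ changes it by an operator of norm $O(\kappa)$ from $H^1$ to $L^2$, so a Neumann series applies. Also, \eqref{gest} and \eqref{gsym} imply that $Dg_0=0$ and
\begin{equation}\label{glip}
|Dg_z-Dg_{z'}|\lesssim(1+|z|+|z'|)^{\alpha_2}|z-z'|.
\end{equation}

The next two statements are known for smoother $g$ \cite{GNT,KZ2}. We include proofs because $|u|u$ is not $C^2$.

\begin{proposition}\label{pr:cm}
For small $a=a_1+ia_2\in\C$ there are $Q(a)=a\psi_0+h(a)\in X^2$ and $E=E(|a|)\in\R$ with
\begin{equation}\label{ev}
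HQ+g(Q)=EQ,\qquad \langle\psi_0,h(a)\rangle=0,\qquad Q(e^{i\vartheta}a)=e^{i\vartheta}Q(a).
\end{equation}
The map $h$ is $C^1$ into $X^2$, the maps $Dh$ and $E$ are Lipschitz, and $h(0)=0$, $Dh(0)=0$, $E(0)=E_0$.
\end{proposition}

\noindent{\bf Proof:} For $a\ge0$ look for $h=ak$ with $k$ real. With $\mathcal G=n(a|\psi_0+k|)(\psi_0+k)$ the equation becomes
\[
k=-(H-E)^{-1}P_c\mathcal G,\qquad E=E_0+\langle\psi_0,\mathcal G\rangle.
\]
For $k$ in the unit ball of $X^2$, the function $\mathcal G\in X^0$ vanishes at $a=0$, is Lipschitz in $a$, is Lipschitz in $k$ with constant $O(a)$, and is $C^1$ for $a>0$. By \eqref{res} and the contraction principle there is a solution $(k,E)$ which is Lipschitz in $a$, is $C^1$ for $a>0$, and equals $(0,E_0)$ at $a=0$. Differentiating \eqref{ev} and writing $e=aE'$ gives
\[
e=E_0-E+\langle\psi_0,g'(Q)(\psi_0+h')\rangle,\qquad h'=(H-E)^{-1}P_c\,[ek-g'(Q)(\psi_0+h')].
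\]
The coefficients on the right of this linear system for $(e,h')$ are Lipschitz in $a$ and $O(a)$. Hence so is $h'$. Extend $h$ to complex $a$ by the symmetry. At $a=|a|e^{i\vartheta}$ its derivatives in the radial and angular unit directions are $e^{i\vartheta}h'(|a|)$ and $ie^{i\vartheta}k(|a|)$. Since $h'$ and $k$ are Lipschitz and vanish at zero, $Dh$ is Lipschitz. $\Box$

\medskip
In particular $|Q|\lesssim|a|e^{-\kappa|x|}$ and $|DQ|\lesssim e^{-\kappa|x|}$. With $\partial_j=\partial/\partial a_j$ define
\[
\mathcal H_a=\{v:\Re\langle i\partial_jQ(a),v\rangle=0,\ j=1,2\}.
\]
A direct computation shows that $v\in\mathcal H_a$ if and only if $v=R_a\zeta$ with $\zeta=P_cv$, where
\begin{equation}\label{Ra}
R_a\zeta=\zeta+\lambda_a(\zeta)\psi_0,\qquad \lambda_a(\zeta)=\Re\langle i\partial_2h,\zeta\rangle-i\Re\langle i\partial_1h,\zeta\rangle.
\end{equation}
Note that $|\lambda_a(\zeta)|\lesssim|a|\|\zeta\|_{L^2_{-4}}$.

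\begin{lemma}\label{le:dec}
Every $u$ that is small in $H^{-1}$ can be written uniquely as $u=Q(a)+v$ with $a$ small and $v\in\mathcal H_a$. The map $u\mapsto a$ is Lipschitz and commutes with multiplication by $e^{i\vartheta}$. Moreover $|a|+\|v\|_2\lesssim\|u\|_2$.
\end{lemma}

\noindent{\bf Proof:} By \eqref{Ra} the requirement is $a=\langle\psi_0,u\rangle-\lambda_a(P_cu-h(a))$. The right side is a contraction in $a$ on a small disc and is Lipschitz in $u$. The symmetry follows from uniqueness. $\Box$

\medskip
In the variable $\zeta$ the linearization at $Q(a)$ is the real linear operator
\begin{equation}\label{L}
\cL_a=-i(H-E(|a|)+\cW_a),\qquad \cW_a=P_c\,Dg_{Q(a)}R_aP_c.
\end{equation}
By \eqref{glip} and Proposition \ref{pr:cm}, the map $a\mapsto\cW_a\in\cB$ is Lipschitz and $\cW_0=0$.

\section{The Main Results}\label{se:main}

We state the results for $t\to+\infty$. Negative times follow by considering $\overline{u(-t)}$.

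\begin{theorem}\label{th:main}
Assume (H1), \eqref{gest} and \eqref{gsym} with $\alpha_1\ge0$, and fix $0<\delta\le1/12$. There is $\eps_0>0$ such that, if $\eps=\|u_0\|_\Sigma\le\eps_0$, then \eqref{nls}--\eqref{ic} has a unique global solution $u\in C(\R,\Sigma)$. It decomposes as
\[
u(t)=Q(z(t))+\eta(t),\qquad\eta(t)\in\mathcal H_{z(t)},
\]
and the following hold.
\begin{itemize}
\item[(a)] For $t\ge0$ and $2\le q\le\infty$,
\[
\|\eta(t)\|_q\le\frac{C\eps}{(1+t)^{1-2/q}},\qquad \|\jx^{-\delta}\eta(t)\|_\infty\le\frac{C\eps}{(1+t)\log^{2-\delta}(2+t)}.
\]
\item[(b)] There is $z_+\in\C$ such that, with $E_+=E(|z_+|)$,
\[
\|Q(z(t))-e^{-iE_+t}Q(z_+)\|_{X^2}\le C\eps^2\log^{-3+2\delta}(2+t).
\]
\item[(c)] There is $w_+\in L^2\cap L^\infty$, of norm $O(\eps)$, such that for $t\ge1$
\[
\Big\|\eta(t)-\frac{e^{i|x|^2/4t}}{t}\,w_+\Big(\frac x{2t}\Big)e^{-i\Phi(t,x/2t)}\Big\|_2\le C\eps t^{-1/4},\qquad \Phi(t,\xi)=\int_1^tn\Big(\frac{|w_+(\xi)|}s\Big)ds.
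\]
If $g(u)=\pm|u|u$, then $\Phi=\pm|w_+|\log t$. If $\alpha_1>0$, then $\|\eta(t)-e^{it\Delta}\eta_+\|_2\to0$ for some $\eta_+\in L^2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rm:sharp}
The proof gives $4\|w_+\|_2^2=\|P_cu_0\|_2^2+O(\eps^3)$. Thus $w_+\ne0$ when $\|P_cu_0\|_2^2\gg\eps^3$. In that case (c) and H\"older's inequality on a ball $|x|\le Rt$ show that all the $L^q$ rates in (a) are sharp.
\end{remark}

\begin{theorem}\label{th:second}
Assume (H1), \eqref{gest} and \eqref{gsym} with $\alpha_1>\sqrt2-1$. Let $r=3+\alpha_1$ and $\frac1{r-1}<b<1-\frac2r$. If $\eps=\|u_0\|_{H^1}+\|u_0\|_{r'}$ is small enough, the global $H^1$ solution decomposes as above, and
\[
\|\eta(t)\|_r\le C\eps(1+t)^{-b}.
\]
Moreover, as $t\to\infty$, $z(t)\exp(i\int_0^tE(|z|)ds)$ converges and $e^{itH}\eta(t)$ converges in $L^2$.
\end{theorem}

\begin{remark}
The interval for $b$ is nonempty exactly when $\alpha_1>\sqrt2-1$. The data in \cite{KZ2} are small in $H^1\cap L^{q_0'}$ with $q_0'<\frac{4+2\alpha_2}{3+2\alpha_2}<r'$, hence also in $H^1\cap L^{r'}$. We make no claim for unweighted data when $\alpha_1\le\sqrt2-1$.
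\end{remark}

Both proofs start from the same equations. Let $u\in C(I,H^1)\cap C^1(I,H^{-1})$ be a solution with $\|u_0\|_2\le\eps$. By conservation of mass, Lemma \ref{le:dec} gives $u=Q(z)+\eta$ with $z$ locally Lipschitz. Set
\[
\theta(t)=\int_0^tE(|z|)ds,\qquad a=e^{i\theta}z,\qquad v=e^{i\theta}\eta=R_a\zeta,\qquad\zeta=P_cv.
\]
Then $|a|+\|v\|_2\lesssim\eps$. Writing $Q=Q(a(t))$ and $E=E(|a(t)|)$, we have for almost every $t$
\begin{equation}\label{eq:v}
v_t+DQ\,\dot a=-i(H-E+Dg_Q)v-ig_2,\qquad g_2=g(Q+v)-g(Q)-Dg_Qv.
\end{equation}
Apply $\Re\langle i\partial_jQ,\cdot\rangle$. The operator $H-E+Dg_Q$ is symmetric for $\Re\langle\cdot,\cdot\rangle$ and sends $\partial_jQ$ to a real multiple of $Q$. Also $\Re\langle Q,v\rangle=0$, because $iQ=DQ[ia]$. So the linear term on the right drops out. Differentiating the condition $v\in\mathcal H_a$ gives $\Re\langle i\partial_jQ,v_t\rangle=O(\eps|\dot a|)$. The matrix $\Re\langle i\partial_jQ,\partial_kQ\rangle$ is invertible at $a=0$. Therefore
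\begin{equation}\label{adot}
|\dot a|\lesssim\int e^{-\kappa|x|}|g_2|\,dx\lesssim\int e^{-\kappa|x|}\big(|v|^2+|v|^{2+\alpha_2}\big)dx.
\end{equation}
Applying $P_c$ to \eqref{eq:v} gives
\begin{equation}\label{eq:z0}
\zeta_t=-i(H-E)\zeta-iP_c\big(g(Q+v)-g(Q)\big)-Dh\,\dot a.
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{th:main}.}
The local theory is standard. The group $e^{-itH}$ is strongly continuous on $\Sigma$, since $D(H)=H^2$ and $\|[H,|x|^2]f\|_2\lesssim\|f\|_\Sigma$. For bounded $f$, \eqref{glip} gives
\begin{equation}\label{chain}
|\Delta g(f)|\lesssim|f||\Delta f|+|\nabla f|^2.
\end{equation}
Together with $\|\nabla f\|_4^2\lesssim\|f\|_\infty\|\Delta f\|_2$ this yields $\|g(f)\|_\Sigma\le C(\|f\|_\infty)\|f\|_\Sigma$. A contraction in the $L^2$ metric on a ball of $L^\infty_t\Sigma$ produces a solution in $C_t\Sigma\cap C^1_tL^2$, which continues as long as $\|u\|_\infty$ stays bounded. For any fixed $t_0$ and small $\eps$ it exists on $[0,t_0]$ and satisfies $\|u\|_\Sigma\le C(t_0)\eps$ there.

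Write \eqref{eq:z0} as
\begin{equation}\label{eq:z}
\zeta_t=\cL\zeta+N+F,
\end{equation}
where $\cL=\cL_{a(t)}$ and
\begin{gather*}
N=-ig(\zeta)+N_1,\qquad N_1=i\langle\psi_0,g(\zeta)\rangle\psi_0-Dh\,\dot a,\\
F=-iP_c\big[g_3(Q,v)+g(v)-g(\zeta)\big],\qquad g_3(Q,v)=g(Q+v)-g(Q)-Dg_Qv-g(v).
\end{gather*}
We shall differentiate $N$ in space and $F$ in time. We also use the form
\begin{equation}\label{eq:flat}
\cP_0\zeta=N+G,\qquad\cP_0=\partial_t-i\Delta-iE,\qquad G=F-\cV\zeta,\qquad\cV=i(V+\cW_a).
\end{equation}

Lemma \ref{le:j} provides an operator $\bj=i+B_a$ commuting with $\cL_a$. We have
\[
\cL-E\bj=-iH+A,\qquad A=-i\cW_a-EB_a,
\]
and $A,B_a\in\cB$ are Lipschitz in $a$ and of norm $O(\eps)$. Let $\Lambda=4t(x\cdot\nabla+1)-i|x|^2$, so that $-iJ^2=\Lambda+4it^2\Delta$. The two quantities we control are
\begin{gather}
y=4t^2Z+\Lambda\zeta,\qquad\text{where}\quad Z=(\cL-E\bj)\zeta+F,\label{def:y}\\
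\gamma(t,\xi)=\frac1{4\pi i}e^{it|\xi|^2}\hat\zeta(t,\xi).\label{def:gamma}
\end{gather}
They are continuous in $t$ with values in $L^2$ and $L^\infty$ respectively. In terms of $\phi=\overline M\zeta$ and $\Gamma=e^{it\Delta}\phi$, these definitions read
\begin{equation}\label{ell}
H\phi=f+k,\qquad f=\frac{i\overline My}{4t^2},\qquad k=-i\overline M(A\zeta+F),\qquad\gamma(t,\xi)=t\,\Gamma(t,2t\xi).
\end{equation}
Fix $0<\sigma<\min\{\delta/3,(\rho-3)/2\}$ and put $m(t)=\|\zeta(t)\|_{L^\infty_{-\sigma}}$.

\begin{lemma}\label{le:boot}
Let $t_0$ be large, let $\mu$ be small, and let $\eps\le\mu$ be small depending on $t_0$. Suppose that on $[t_0,T]$ we have $\|\zeta\|_\infty\le1$ and
\begin{equation}\label{boot}
\|\gamma(t)\|_\infty\le\mu,\qquad|\gamma(t,0)|\le\mu\ell^{-1+\delta},\qquad\|y(t)\|_2\le\mu t^{1/2}\ell^{-3/2}.
\end{equation}
Then on $[t_0,T]$
\begin{equation}\label{dec}
\|\zeta\|_\infty\le\frac{C\mu}t,\qquad m\le\frac{C\mu}{t\ell^{2-\delta}},\qquad \|N_1\|_{L^2_{2+\sigma}}+\|G\|_{L^2_{2+\sigma}}+\|k-V\phi\|_{L^2_{2+\sigma}}\le Cm,
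\end{equation}
and \eqref{boot} holds with $\mu$ replaced by
\[
C_1(t_0)\eps+C\mu\big(\mu+(\log t_0)^{-1/4}\big).
\]
The constant $C$ is independent of $t_0,T,\mu,\eps$, and $C_1(t_0)$ is independent of $T,\mu,\eps$.
\end{lemma}

We first finish the proof of the theorem, taking the lemma for granted. Choose $t_0$ with $C(\log t_0)^{-1/4}\le1/8$. Let $\mu=K\eps$, where $K\ge\max\{1,4C_1(t_0)\}$ is so large that \eqref{boot} holds at $t_0$ with $\mu/2$. Finally take $\eps$ so small that $C\mu\le1/8$. The lemma then improves each of its hypotheses by a factor $1/2$. By continuity the solution is global, and \eqref{boot}, \eqref{dec} hold for all $t\ge t_0$. Part (a) follows from \eqref{Ra} and interpolation with the $L^2$ bound.

By \eqref{adot}, $|\dot a|\lesssim\eps^2(1+t)^{-2}\log^{-4+2\delta}(2+t)$. So $a$ has a limit $a_+$, and with $E_+=E(|a_+|)$,
\[
|a(t)-a_+|+|E(|a(t)|)-E_+|\lesssim\eps^2(1+t)^{-1}\log^{-4+2\delta}(2+t).
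\]
This is again integrable. Hence $\theta(t)=E_+t+\theta_++O(\eps^2\log^{-3+2\delta}(2+t))$, and (b) holds with $z_+=e^{-i\theta_+}a_+$.

For (c) let $w(t,\xi)=te^{-i\theta(t)}\phi(t,2t\xi)$, so that $\|w\|_2+\|w\|_\infty\lesssim\eps$. Equations \eqref{eq:flat} and \eqref{ell} give
\[
w_t+in(|w|/t)w=te^{-i\theta}\big[-if-i(k-V\phi)+\overline M(N_1+G)\big](t,2t\xi).
\]
Let $\chi(\xi)=\min\{1,|\xi|\}$. By \eqref{boot} and \eqref{dec}, the product of $\chi$ with the right side has $L^2_\xi$ norm $\lesssim\|f\|_2+m/t\lesssim\eps t^{-3/2}$. Put $\Psi=\int_{t_0}^tn(|w(s)|/s)ds$. There is then $w_0$, of size $O(\eps)$ in $L^2\cap L^\infty$, with
\[
\|\chi(we^{i\Psi}-w_0)\|_2\lesssim\eps t^{-1/2}.
\]
Since $n$ is Lipschitz on bounded sets, $\|\chi(n(|w|/t)-n(|w_0|/t))\|_2\lesssim\eps t^{-3/2}$. Hence there is a real function $\Psi_\infty$ with
\[
\Big\|\chi\Big(\Psi(t)-\int_1^tn(|w_0|/s)ds-\Psi_\infty\Big)\Big\|_2\lesssim\eps t^{-1/2}.
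\]
With $w_+=w_0e^{-i\Psi_\infty}$ we obtain $\|\chi(w-w_+e^{-i\Phi})\|_2\lesssim\eps t^{-1/2}$. Use this for $|\xi|\ge t^{-1/4}$, and the $L^\infty$ bounds for $|\xi|<t^{-1/4}$. The result is $\|w-w_+e^{-i\Phi}\|_2\lesssim\eps t^{-1/4}$. As $\|v-\zeta\|_2\lesssim m$, this is the formula in (c). If $\alpha_1>0$, then $|n(s)|\lesssim s^{1+\alpha_1}$ near zero and $\Phi(t)$ converges uniformly. The usual asymptotics of $e^{it\Delta}$ then give scattering, with $\hat\eta_+=4\pi i\,w_+e^{-i\Phi(\infty)}$.

Finally, $\|u_0\|_2^2=\|Q\|_2^2+\|v\|_2^2$ tends to $\|Q(a_+)\|_2^2+4\|w_+\|_2^2$, and $a_+=\langle\psi_0,u_0\rangle+O(\eps^2)$. This gives the identity in Remark \ref{rm:sharp}.

\medskip\noindent{\bf Proof of Lemma \ref{le:boot}:}
Implicit constants are independent of $t_0,T,\mu,\eps$. We write
\[
\bar m=\mu t^{-1}\ell^{-2+\delta},\qquad\ell_0=\log t_0,\qquad\lambda=\lambda_a(\zeta).
\]

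\noindent{\it Step 1: estimates at fixed time.}
By \eqref{Ra} and \eqref{adot},
\begin{equation}\label{s1}
|\lambda|\lesssim\eps m,\qquad|v|\lesssim\min\{1,m\jx^\sigma\},\qquad|\dot a|+\|N_1\|_{X^2}\lesssim m^2.
\end{equation}
By \eqref{glip}, the function $g_3$ is Lipschitz in $Q$ with constant $O(|v|)$, and
\begin{equation}\label{g3}
|D_vg_3|=|Dg_{Q+v}-Dg_Q-Dg_v|\lesssim\min\{|v|,|Q|\},\qquad|g_3|\lesssim|v|\min\{|v|,|Q|\}.
\end{equation}
Also $|g(v)-g(\zeta)|\lesssim(|v|+|\zeta|)|\lambda|\psi_0$. Therefore
\begin{equation}\label{Fsmall}
\|F\|_{L^2_4}+\|k\|_{L^2_4}\lesssim\eps m.
\end{equation}
Since $\rho>3+2\sigma$, we have $\|V\zeta\|_{L^2_{2+\sigma}}\lesssim m$. The last bound in \eqref{dec} follows.

Now apply Lemma \ref{le:ell} to \eqref{ell}. By \eqref{boot},
\[
d:=t^{1/2}\|f\|_2\le\mu t^{-1}\ell^{-3/2},\qquad\|\Gamma\|_\infty\le\mu t^{-1},\qquad|\Gamma(0)|\le\mu t^{-1}\ell^{-1+\delta}.
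\]
So \eqref{e1} and \eqref{e2} give
\begin{equation}\label{flux}
m\lesssim\bar m,\qquad\int V\phi\,dx=\frac{4\pi\gamma(t,0)}{t\ell}+O\big(\mu\bar m+\mu t^{-1}\ell^{-5/2}\big).
\end{equation}
The splitting $\phi=\phi_1+\phi_2$ and the number $\omega$ of that lemma satisfy
\begin{equation}\label{phi1}
\|\phi_1-\Gamma\|_\infty+t^{1/2}\|\Delta\phi_1\|_2\lesssim\mu t^{-1}\ell^{-3/2},\qquad\|\phi_1\|_\infty\lesssim\mu t^{-1},\qquad\omega\lesssim\mu t^{-1}\ell^{-1}.
\end{equation}
As $\|\phi_2\|_\infty\lesssim\ell\bar m\le\mu/t$, this completes the proof of \eqref{dec}. Furthermore
\begin{equation}\label{grad}
\|\nabla\phi_1\|_4^2\lesssim\mu^2t^{-5/2}\ell^{-3/2},\qquad\|\nabla\phi\|_4\lesssim\bar m.
\end{equation}
From $\Lambda\zeta=4tM(x\cdot\nabla+1)\phi+i|x|^2\zeta$ and $\jx^{-1}\in L^4$ we deduce
\begin{equation}\label{Lam}
\|\Lambda\zeta-i|x|^2\zeta\|_{L^2_{-2}}\lesssim t\bar m,\qquad\|\Lambda\zeta\|_{L^2_{-2}}\lesssim\mu.
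\end{equation}

\noindent{\it Step 2: the interaction term.} We claim that
\begin{equation}\label{Ft}
\|F\|_{L^2_s}+\|F_t\|_{L^2_s}\lesssim\bar m^2\ell^{\,s+1+2\sigma},\qquad0\le s\le4.
\end{equation}
By \eqref{def:y} and \eqref{Lam}, $\|Z\|_{L^2_{-2}}\lesssim\mu t^{-3/2}$. By \eqref{eq:z},
\begin{equation}\label{zt}
\zeta_t-Z=\big(iE\zeta-ig(\zeta)\big)+\big(N_1+EB_a\zeta\big).
\end{equation}
The first bracket is pointwise $O(\bar m\jx^\sigma)$ and the second is $O(\bar m)$ in $L^2_4$. Hence $\|\zeta_t\|_{L^2_{-2}}\lesssim\bar m$, and \eqref{Ra} gives $|\dot\lambda|\lesssim\bar m$. With $L=4\ell/\kappa$ we obtain
\[
\big\||v|+|v_t|\big\|_{L^2_{-2}}\lesssim\bar m,\qquad\big\||v|+|v_t|\big\|_{L^2(|x|\le L)}\lesssim\bar m\ell^{1+\sigma}.
\]
The bounds on $g_3$ in Step 1 give
\[
|g_3|+|\partial_tg_3|\lesssim\min\{|v|,|Q|\}(|v|+|v_t|)+|\dot a||v|e^{-\kappa|x|}.
\]
The minimum is $O(\bar m\ell^\sigma)$ for $|x|\le L$. For $|x|>L$ it is $\lesssim\mu t^{-2}e^{-\kappa|x|/2}\lesssim\bar me^{-\kappa|x|/2}$. This proves \eqref{Ft} for the contribution of $g_3$. The term $g(v)-g(\zeta)$ and its time derivative are $O(\bar m^2)$ in $L^2_4$, because
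\[
|\partial_t(g(v)-g(\zeta))|\lesssim(|\lambda||\zeta_t|+|v||\dot\lambda|)\psi_0.
\]

\noindent{\it Step 3: the equation for $y$.}
Let $\cP=\partial_t-\cL=\cP_0+\cV$. The functions $\zeta$, $F$, $B_a\zeta$ and $\cW_a\zeta$ are locally Lipschitz in time with values in $L^2$, so the following computations hold in the sense of distributions. We write $\dot A\zeta=(A\zeta)_t-A\zeta_t$, and likewise $\dot\cW\zeta$. Both are $O(|\dot a|m)$ in $L^2_4$.

Since $\bj$ commutes with $\cL$, so does $\cL-E\bj=-iH+A$. Thus \eqref{eq:z} gives
\[
\cP Z=(\cL-E\bj)(N+F)+\dot A\zeta+F_t-\cL F=(-iH+A)N+F_t-E\bj F+\dot A\zeta.
\]
Next, $[\cP_0,\Lambda]=-8it\Delta$, so \eqref{eq:flat} gives
\[
\cP\Lambda\zeta=\Lambda(N+G)-8it\Delta\zeta+\cV\Lambda\zeta.
\]
Using $Z-i\Delta\zeta=(A-iV)\zeta+F$ we arrive at
\begin{equation}\label{eq:y}
\begin{split}
\cP y={}&-iJ^2N+4t^2\big[(A-iV)N+F_t-E\bj F+\dot A\zeta\big]\\
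&+8t\big[(A-iV)\zeta+F\big]+\cV\Lambda\zeta+\Lambda G.
\end{split}
\end{equation}
The term $\Lambda G=4t\dv(xG)-4tG-i|x|^2G$ contains a derivative of $V$. To remove it, set
\[
y_1=-4it(1-\Delta)^{-1}\dv(xG).
\]
Then
\begin{equation}\label{eq:y1}
\Lambda G-\cP y_1=-4tG-i|x|^2G-\partial_ty_1+i(1+E)y_1-\cV y_1.
\end{equation}

\noindent{\it Step 4: the bound for $y$.}
We say that a function is of type 1, 2 or 3 if it satisfies the corresponding bound among
\[
\|f_1\|_2\lesssim t^{-1/2}\big(\mu^2\ell^{-3/2}+\mu\ell^{-7/4}\big),\qquad\|f_2\|_{L^2_{1+\sigma}}\lesssim\mu\ell^{-7/4},\qquad\|f_3\|_{L^1\cap L^2}\lesssim\mu\ell^{-11/4}.
\]
In particular a function that is $O(\mu/t)$ in $L^2$ is of type 1, and one that is $O(t\bar m)$ in $L^2_{1+\sigma}$ is of type 2. We check that $\cP(y-y_1)$ is a sum of such functions.

\begin{enumerate}
\item By \eqref{s1}, $J^2N_1$ is $O(t^2\bar m^2)$ in $L^2_{1+\sigma}$, hence of type 2. Next, $J^2g(\zeta)=-4t^2M\Delta g(\phi)$. By \eqref{chain} and \eqref{ell},
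\[
|J^2g(\zeta)|\lesssim t^2\big(|\phi||f|+|\nabla\phi_1|^2\big)+t^2|\phi||k-V\phi|+t^2|\nabla\phi_2|^2.
\]
The first term is of type 1 by \eqref{boot}, \eqref{dec} and \eqref{grad}. The second is of type 2 by \eqref{dec}. By \eqref{e4} the third is $O(t^2\ell\bar m^2)=O(\mu^2\ell^{-3+2\delta})$ in $L^1\cap L^2$, hence of type 3.

\item By \eqref{Ft}, $t^2(F_t-E\bj F)$ is $O(\mu^2\ell^{-2+2\delta+3\sigma})$ in $L^2_{1+\sigma}$. It is of type 2 because $2\delta+3\sigma\le1/4$.

\item Since $|g(\zeta)|\lesssim\mu t^{-1}|\zeta|$, the terms $t^2(A-iV)N$, $t^2\dot A\zeta$ and $t[(A-iV)\zeta+F]$ are $O(t\bar m)$ in $L^2_{1+\sigma}$.

\item The operator $\cV$ maps $L^2_{-2}$ to $L^2_{1+\sigma}$, and $\|\cV(i|x|^2\zeta)\|_2\lesssim\bar m$. By \eqref{Lam}, $\cV\Lambda\zeta$ is a sum of types 1 and 2.

\item The operator $(1-\Delta)^{-1}\dv$ has an integrable, exponentially decaying kernel, so it is bounded on every $L^2_s$. By \eqref{dec}, $tG$ and $y_1$ are $O(t\bar m)$ in $L^2_{1+\sigma}$, and $|x|^2G$ is of type 1. In \eqref{eq:y1} this leaves $\partial_ty_1$, for which it suffices to treat $txG_t$. We have
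\[
G_t=\Big[F_t-i\dot\cW\zeta-\cV(\zeta_t-Z)-\frac{\cV y}{4t^2}\Big]+\frac{\cV\Lambda\zeta}{4t^2}.
\]
By \eqref{Ft}, \eqref{zt} and \eqref{boot}, the bracket is $O(\bar m)$ in $L^2_{2+\sigma}$ and contributes type 2. By \eqref{Lam}, the last term is $O(\mu t^{-2})$ in $L^2_1$ and contributes type 1.
\end{enumerate}

The function $P_c(y-y_1)$ is continuous in $L^2$, and $P_c$ commutes with $\cP$. Theorem \ref{th:lin1} on $[t_0,t]$ therefore gives
\[
\|P_c(y-y_1)(t)\|_2\lesssim\|(y-y_1)(t_0)\|_2+t^{1/2}\big(\mu^2\ell^{-3/2}+\mu\ell^{-7/4}\big).
\]
We have $\|y(t_0)\|_2\le C(t_0)\eps$ and $\|y_1\|_2\lesssim\mu$. Since $Z=P_cZ$, also $|\langle\psi_0,y\rangle|=|\langle\psi_0,\Lambda\zeta\rangle|\lesssim\mu$. Consequently
\[
\|y(t)\|_2\le\big[C_1(t_0)\eps+C\mu(\mu+\ell_0^{-1/4})\big]t^{1/2}\ell^{-3/2}.
\]

\noindent{\it Step 5: the equation for $\gamma$.}
All terms on the right of \eqref{eq:flat} are in $L^1$. Taking the Fourier transform, we get for every $\xi$
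\begin{equation}\label{eq:gamma}
\gamma_t=i\big(E-n(|\gamma|/t)\big)\gamma-it\,\mathcal E(2t\xi)+\frac{e^{it|\xi|^2}}{4\pi i}\big(\hat N_1+\hat G\big)(\xi),\qquad\mathcal E=e^{it\Delta}g(\phi)-g(\Gamma).
\end{equation}
We claim that
\begin{equation}\label{Eest}
t^2|\mathcal E(2t\xi)|\lesssim\mu\ell^{-3/2}|\gamma(t,\xi)|+\mu^2\ell^{-2}.
\end{equation}
Let $x_0=2t\xi$ and split
\[
\mathcal E=e^{it\Delta}\big(g(\phi)-g(\phi_1)\big)+(e^{it\Delta}-1)g(\phi_1)+\big(g(\phi_1)-g(\Gamma)\big).
\]
By the free dispersive estimate, \eqref{e4} and \eqref{e5}, the first term is bounded by a multiple of
\[
t^{-1}\big\|(|\phi_1|+|\phi_2|)\phi_2\big\|_1\lesssim(|\phi_1(0)|+\omega+m)m\lesssim\mu^2t^{-2}\ell^{-3+2\delta}.
\]
By \eqref{Theta} the second term is $\Theta_t*\Delta g(\phi_1)$. We use \eqref{chain}, and we estimate $|\phi_1(x)-\phi_1(x_0)|$ by \eqref{e5}. Since $\jx^{2/3}\Theta\in L^2$ and $\Theta\in L^{3/2}$, the value at $x_0$ is bounded by a multiple of
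\[
(|\phi_1(x_0)|+\omega)\,t^{1/2}\|\Delta\phi_1\|_2+t^{2/3}\|\nabla\phi_1\|_6^2\lesssim\mu t^{-1}\ell^{-3/2}|\Gamma(x_0)|+\mu^2t^{-2}\ell^{-2},
\]
where we used \eqref{phi1}. The third term is $O((|\Gamma|+|\phi_1-\Gamma|)|\phi_1-\Gamma|)$ and obeys the same bound. This proves \eqref{Eest}.

\medskip\noindent{\it Step 6: the bounds for $\gamma$.}
The first term on the right of \eqref{eq:gamma} does not change $|\gamma|$. Since $\|N_1+G\|_1\lesssim\bar m$, we get $\partial_t|\gamma|\le C\mu t^{-1}\ell^{-3/2}$, and so
\[
\|\gamma(t)\|_\infty\le C_1(t_0)\eps+C\mu\ell_0^{-1/2}.
\]
At $\xi=0$ we compute the last term of \eqref{eq:gamma} more precisely. By \eqref{s1}, \eqref{Fsmall} and $|M-1|\lesssim|x|t^{-1/2}$,
\[
\frac1{4\pi i}\int(N_1+G)\,dx=-\frac1{4\pi}\int V\phi\,dx+O\big((\mu+t^{-1/2})\bar m\big).
\]
Inserting \eqref{flux} and \eqref{Eest} gives
\[
\frac d{dt}|\gamma(t,0)|\le-\frac{|\gamma(t,0)|}{t\ell}+\frac Ct\big(\mu^2\ell^{-2+\delta}+\mu\ell^{-5/2}\big).
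\]
Multiply by the integrating factor $\ell$ and integrate:
\[
\ell\,|\gamma(t,0)|\le C_1(t_0)\eps+C\mu^2\ell^\delta+C\mu\ell_0^{-1/2}.
\]
All three bounds in \eqref{boot} now hold with the asserted constant. Lemma \ref{le:boot} and Theorem \ref{th:main} are proved. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th:second}.}
Small $H^1$ data give a global solution with $\|u(t)\|_{H^1}\lesssim\eps$, see \cite[Chapters 4 and 6]{Ca}. Hence $\|v\|_{H^1}\lesssim\eps$. We put all localized terms into the linear part and then use the argument of Strauss \cite{St}.

Let $\mathcal N=|v|^{2+\alpha_1}+|v|^{2+\alpha_2}$. Since $(2+\alpha_1)r'=r$, the inequality $\|v\|_q^q\lesssim\|v\|_r^r\|\nabla v\|_2^{q-r}$ for $q\ge r$ gives $\|\mathcal N\|_{r'}\lesssim\|\zeta\|_r^{r-1}$. The difference $g(Q+v)-g(Q)$ is $O(\mathcal N)$ where $|v|>|Q|$. Elsewhere it equals $\beta(t,x)v$ with $|\beta|\lesssim|Q|$. By \eqref{adot},
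\begin{equation}\label{adot2}
|\dot a|\lesssim\|\zeta\|_{L^2_{-4}}^2+\|\mathcal N\|_{r'}.
\end{equation}
So $Dh\,\dot a$ is the sum of a term of size $O(\|\mathcal N\|_{r'})$ in $X^2$ and a term of size $O(\eps\|\zeta\|_{L^2_{-4}})$ in $X^2$. The latter is the image of $\zeta$ under a rank one operator of norm $O(\eps)$ in $\cB$. Thus \eqref{eq:z0} takes the form
\[
\zeta_t=-i(H-E+\cW(t))\zeta+P_c\tilde N,\qquad\|\cW(t)\|_\cB\lesssim\eps,\qquad\|\tilde N\|_{r'}\lesssim\|\zeta\|_r^{r-1},
\]
with $\cW=P_c\cW P_c$.

Let $Y(T)=\sup_{0\le t\le T}(1+t)^b\|\zeta(t)\|_r$. For $t\le1$ use the $H^1$ bound. For $t\ge1$ use Duhamel's formula and Theorem \ref{th:lin2} with $\nu=1-2/r-b$. Since $b(r-1)>1$ and $\|\zeta(0)\|_{r'}\lesssim\eps$, this gives $Y\le C\eps+CY^{r-1}$. By continuity $Y\lesssim\eps$, which is the decay estimate.

It follows that $\tilde N\in L^1_tL^{r'}\cap L^\infty_tL^{r'}$, and Theorem \ref{th:lin1} gives $\zeta\in L^2_tL^2_{-4}$ on $[0,\infty)$. By \eqref{adot2}, $a(t)$ converges. Theorem \ref{th:lin1}, now with $\cW\zeta$ and $\tilde N$ as sources, shows that $e^{itH}e^{-i\theta}\zeta$ is Cauchy in $L^2$. Finally $\|v-\zeta\|_2\lesssim\|\zeta\|_r\to0$. $\Box$

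\section{Linear Estimates}\label{se:lin}

In this section $0<\sigma<\min\{1/2,(\rho-3)/2\}$. We rely on two published estimates, both valid under (H1)(i)--(ii). Schlag's $L^1\to L^\infty$ bound \cite{Sc} and interpolation give
\begin{equation}\label{disp}
\|e^{-itH}P_cf\|_q\lesssim|t|^{-1+2/q}\|f\|_{q'},\qquad2\le q\le\infty.
\end{equation}
Erdo\u gan and Green \cite[Theorem 1.1]{EG}, refining \cite{Mu}, proved that for $|t|>2$
\[
\|\log^{-2}(2+|x|)e^{-itH}P_cf\|_\infty\lesssim\frac{\|\log^2(2+|x|)f\|_1}{|t|\log^2|t|}.
\]
With the Cauchy--Schwarz inequality, and unitarity for $|t|\le2$, this implies
\begin{equation}\label{loc}
\|e^{-itH}P_c\|_{L^2_{1+\sigma}\to L^2_{-1-\sigma}}\lesssim\frac1{(1+|t|)\log^2(2+|t|)}\in L^1(\R).
\end{equation}

Consider, on the range of $P_c$, the equation
\begin{equation}\label{lin}
y_t=-i(H-E(t)+\cW(t))y+P_cf.
\end{equation}
Here $E$ is real and bounded, and $\cW=P_c\cW P_c$ is strongly measurable with $\|\cW(t)\|_\cB\le\eps_1$. Let $\Omega(t,s)$ be the propagator for $f=0$. The next two theorems are variants of those in \cite[Section 4]{KZ2}.

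\begin{theorem}\label{th:lin1}
Let $2<r<\infty$ and $1/q+1/r=1/2$. If $\eps_1$ is small and $y\in C([s,t],P_cL^2)$ solves \eqref{lin} with $f=f_1+f_2+f_3+f_4$, then, with time norms taken over $[s,t]$,
\begin{multline*}
\|y\|_{L^\infty L^2}+\|y\|_{L^2L^2_{-1-\sigma}}\lesssim\|y(s)\|_2+\|f_1\|_{L^1L^2}+\|f_2\|_{L^2L^2_{1+\sigma}}\\
+\log(2+t-s)\|f_3\|_{L^2(L^1\cap L^2)}+\|f_4\|_{L^{q'}L^{r'}}.
\end{multline*}
\end{theorem}

\noindent{\bf Proof:} Suppose first that $\cW=0$. A phase factor then removes $E$. We use \eqref{loc} for $f_2$, the bound
\[
\|e^{-i\tau H}P_c\|_{L^1\cap L^2\to L^\infty+L^2}\lesssim(1+|\tau|)^{-1}
\]
for $f_3$, and \eqref{disp} for $f_4$. Expand $\|\int e^{i\tau H}P_cf_j\,d\tau\|_2^2$ as a double integral. Young's inequality for $j=2,3$, and the Hardy--Littlewood--Sobolev inequality for $j=4$, give the $L^\infty L^2$ bound.

The dual of the case $j=2$ is $\|e^{-i\tau H}P_c\varphi\|_{L^2L^2_{-1-\sigma}}\lesssim\|\varphi\|_2$. This bounds the local norm for the contribution of $y(s)$. It does so for $f_1$ by Minkowski's inequality, and for $f_4$ by the Christ--Kiselev lemma \cite{CK}, since $q'<2$. For $f_2$ and $f_3$ the local norm is bounded directly by Young's inequality.

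In general, include $-i\cW y$ in $f_2$. Its norm is at most $\eps_1\|y\|_{L^2L^2_{-1-\sigma}}$ and can be absorbed. $\Box$

\begin{theorem}\label{th:lin2}
Let $2<r<\infty$ and $\nu>0$. If $\eps_1$ is small, then for $t>s$
\[
\|\Omega(t,s)P_c\|_{L^{r'}\to L^r}\lesssim(t-s)^{-1+2/r}(1+t-s)^\nu.
\]
\end{theorem}

\noindent{\bf Proof:} Choose a finite $q>\max\{r,2/\nu\}$ and let $\varphi\in L^2\cap L^{q'}$. On the half line, the convolution of the right side of \eqref{loc} with $t^{-1+2/q}$ is $O(t^{-1+2/q})$. Duhamel's formula, \eqref{disp} and absorption therefore give
\[
\|\Omega(t,s)P_c\varphi\|_{L^2_{-4}}\lesssim(t-s)^{-1+2/q}\|\varphi\|_{q'}.
\]
A second use of Duhamel's formula and \eqref{disp} gives
\[
\|\Omega(t,s)P_c\varphi\|_q\lesssim(t-s)^{-1+2/q}(1+t-s)^{2/q}\|\varphi\|_{q'}.
\]
Interpolate, after complexification, with the $L^2$ bound of Theorem \ref{th:lin1}. $\Box$

\medskip
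We next construct the substitute for multiplication by $i$.

\begin{lemma}\label{le:j}
For small $a$ there is $B_a=P_cB_aP_c\in\cB$, Lipschitz in $a$ and with $B_0=0$, such that $\bj=i+B_a$ preserves $H^2$ and commutes there with $\cL_a$.
\end{lemma}

\noindent{\bf Proof:} For real $s$ put
\[
\mathcal R_0(s)=(-i(H-E)-s)^{-1}P_c=i(H-E-is)^{-1}P_c.
\]
By \eqref{res}, its norm on $L^2$ and on $L^2_{\pm4}$ is $O(\langle s\rangle^{-1})$, and so is its Lipschitz constant in $a$. For small $a$ the inverse of $\cL_a-s$ on the range of $P_c$ is thus
\[
\mathcal R(s)=\sum_{j\ge0}\big(\mathcal R_0(s)\,i\cW_a\big)^j\mathcal R_0(s).
\]
The difference $\mathcal R-\mathcal R_0$ belongs to $\cB$, vanishes at $a=0$, and is Lipschitz in $a$ with constant $O(\langle s\rangle^{-2})$. Define
\[
B_a=\frac1\pi\int_\R\big(\mathcal R(s)-\mathcal R_0(s)\big)ds.
\]
Since $H-E>0$ on the range of $P_c$,
\[
\frac1\pi\int_{-R}^R\mathcal R_0(s)ds=\frac{2i}\pi\arctan\Big(\frac R{H-E}\Big)P_c\longrightarrow iP_c\quad\text{strongly as }R\to\infty.
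\]
So $\bj P_c$ is the strong limit of $\pi^{-1}\int_{-R}^R\mathcal R(s)ds$. These operators commute with the closed operator $\cL_a$, whose domain is $H^2$, and hence so does their limit. On $\C\psi_0$ both $\bj$ and $\cL_a$ are complex scalars. $\Box$

\medskip
The last lemma describes solutions of \eqref{ell} at a fixed time. Integrating the kernel of $e^{is\Delta}$ over $0<s<t$ gives, on $H^2$,
\begin{equation}\label{Theta}
(e^{it\Delta}-1)\varphi=\Theta_t*\Delta\varphi,\qquad\Theta_t(x)=\Theta(x/\sqrt t),\qquad\Theta(x)=\frac1{4\pi}\int_{|x|^2/4}^\infty\frac{e^{i\tau}}\tau d\tau.
\end{equation}
An integration by parts shows that $|\Theta(x)|\lesssim\log(1+|x|^{-2})$. In particular $\jx^{2/3}\Theta\in L^2$ and $\Theta\in L^{3/2}$. The splitting below is modelled on the description of the domain of a point interaction \cite{AGHH}.

\begin{lemma}\label{le:ell}
Let $t$ be large and $\eps'$ small. Suppose that $\phi\in H^2$ satisfies
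\[
H\phi=f+k,\qquad\|k\|_{L^2_4}\le\eps'm,\qquad\text{where }m=\|\phi\|_{L^\infty_{-\sigma}}.
\]
Put $\Gamma=e^{it\Delta}\phi$ and $d=t^{1/2}\|f\|_2$. Then
\begin{gather}
m\lesssim\ell^{-1}(|\Gamma(0)|+d)+t^{-\sigma/2}\|\Gamma\|_\infty,\label{e1}\\
\Big|\int V\phi\,dx-\frac{4\pi}\ell\Gamma(0)\Big|\lesssim\eps'm+\ell^{-1}(m+d)+t^{-\sigma/2}\|\Gamma\|_\infty.\label{e2}
\end{gather}
Moreover $\phi=\phi_1+\phi_2$, where
\begin{gather}
\|\phi_1-\Gamma\|_\infty+t^{1/2}\|\Delta\phi_1\|_2\lesssim d+m,\label{e3}\\
t^{-1}\|\langle x/\sqrt t\rangle\phi_2\|_1+t^{-1/2}\|\phi_2\|_2+\ell^{-1}\|\phi_2\|_\infty+\ell^{-1/2}\|\nabla\phi_2\|_2+\|\nabla\phi_2\|_4\lesssim m,\label{e4}
\end{gather}
and, with $\omega=\|\phi_1\|_\infty^{1/3}(t^{1/2}\|\Delta\phi_1\|_2)^{2/3}$,
\begin{equation}\label{e5}
t^{1/3}\|\nabla\phi_1\|_6\lesssim\omega,\qquad|\phi_1(x)-\phi_1(x')|\lesssim\omega\big(|x-x'|/\sqrt t\big)^{2/3}.
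\end{equation}
\end{lemma}

\noindent{\bf Proof:} Let $S=k-V\phi$. Then $-\Delta\phi=f+S$, and $\|S\|_2+\|\jx S\|_1\lesssim\|S\|_{L^2_{2+\sigma}}\lesssim m$. Define
\[
\phi_2=(t^{-1}-\Delta)^{-1}S=\mathcal K_t*S,\qquad\mathcal K_t(x)=\frac1{2\pi}K_0(|x|/\sqrt t),\qquad\phi_1=\phi-\phi_2,
\]
where $K_0$ is the modified Bessel function. The first two bounds in \eqref{e4} follow from Young's inequality and scaling. The next two follow from $\hat\phi_2=\hat S/(t^{-1}+|\xi|^2)$, using $\|\hat S\|_\infty$ for $|\xi|\le1$ and $\|\hat S\|_2$ for $|\xi|>1$. The last follows from $|\nabla\mathcal K_t|\lesssim|x|^{-1}$, $\|S\|_{4/3}\lesssim m$ and the Hardy--Littlewood--Sobolev inequality.

We have $-\Delta\phi_1=f+\phi_2/t$ and $\Gamma-\phi_1=\Theta_t*\Delta\phi_1+e^{it\Delta}\phi_2$. Since $\|\Theta_t\|_2=Ct^{1/2}$, \eqref{e4} implies \eqref{e3}. The bounds \eqref{e5} are the Gagliardo--Nirenberg and Morrey inequalities.

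We now use (H1)(ii). We claim that for all $\varphi\in L^\infty_{-\sigma}$ and $b\in\C$,
\begin{equation}\label{fred}
\|\varphi\|_{L^\infty_{-\sigma}}+|b|\lesssim\|\varphi+G_0V\varphi-b\|_{L^\infty_{-\sigma}}+\Big|\int V\varphi\,dx\Big|.
\end{equation}
On the unit ball of $L^\infty_{-\sigma}$ we have $|G_0V\varphi|\lesssim\log(2+|x|)$ and $|\nabla G_0V\varphi|\lesssim1$. So $G_0V$ is compact on $L^\infty_{-\sigma}$, and the map
\[
(\varphi,b)\mapsto\Big(\varphi+G_0V\varphi-b,\ \int V\varphi\,dx\Big)
\]
is a compact perturbation of the identity. It suffices to show that it is injective. If $(\varphi,b)$ is in its kernel, then $\tilde\varphi=U|V|^{1/2}\varphi$ lies in $\Pi L^2$ and
\[
(U+|V|^{1/2}G_0|V|^{1/2})\tilde\varphi=b|V|^{1/2}.
\]
By (H1)(ii), $\tilde\varphi=0$. Then $V\varphi=0$, so $\varphi=b$, and $b=0$ because $V\not\equiv0$. This proves \eqref{fred}.

For an absolute constant $c_0$ and all $x\ne0$,
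\[
\mathcal K_t(x)=\frac\ell{4\pi}+c_0-\frac1{2\pi}\log|x|+O\big((|x|/\sqrt t)^\sigma\big).
\]
Using \eqref{e5} for $|x|\le\sqrt t$, the sup norm for $|x|>\sqrt t$, and \eqref{e3}, we also have
\[
|\phi_1(x)-\phi_1(0)|\lesssim(|x|/\sqrt t)^\sigma(\|\Gamma\|_\infty+d+m).
\]
Put $I=\int S\,dx$ and $b=\phi_1(0)+(\frac\ell{4\pi}+c_0)I$. The last two displays give
\[
\|\phi+G_0V\phi-b\|_{L^\infty_{-\sigma}}\lesssim\|G_0k\|_{L^\infty_{-\sigma}}+t^{-\sigma/2}(\|\Gamma\|_\infty+d+m).
\]
Both $\|G_0k\|_{L^\infty_{-\sigma}}$ and $|I+\int V\phi\,dx|$ are $O(\eps'm)$. Apply \eqref{fred} and absorb the terms containing $m$:
\begin{equation}\label{mb}
m+|b|\lesssim|I|+t^{-\sigma/2}(\|\Gamma\|_\infty+d).
\end{equation}
The definition of $b$, together with \eqref{e3} and \eqref{mb}, now gives
\begin{equation}\label{charge}
\Big|\frac\ell{4\pi}I+\Gamma(0)\Big|\lesssim|I|+d+t^{-\sigma/2}\|\Gamma\|_\infty.
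\end{equation}
For large $t$ it follows that $|I|\lesssim\ell^{-1}(|\Gamma(0)|+d+t^{-\sigma/2}\|\Gamma\|_\infty)$, and then \eqref{mb} yields \eqref{e1}. Finally, divide \eqref{charge} by $\ell/4\pi$ and use $|I|\lesssim m$ and $I=-\int V\phi\,dx+O(\eps'm)$. This gives \eqref{e2}. $\Box$

\end{document}
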